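# Modified propagation of cosmological gravitational waves: an exact damping law and sharp bounds on the spectral slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how an arbitrary history of the gravitational wave (GW) friction $\alpha_{\rm M}$, the tensor speed and the expansion rate reshapes a cosmological GW background. We assume that the total friction is non-negative, but not that it varies slowly or stays close to its value in general relativity. The results concern the logarithm of the spectrum, averaged over a fixed window about one decade wide. For initially frozen modes, the WKB exponent $-\int\alpha_{\rm M}\,d\ln a$ is replaced exactly by $-\int\alpha_{\rm M}P\,d\ln a$, where $P$ rises monotonically from 0 to 1 with frequency. Both the amplitude and the slope are therefore monotonic functionals of the friction. If $-1<\alpha_-\le\alpha_{\rm M}(\eta)\le\alpha_+$ in the radiation era, the averaged infrared index of a causal source lies between $3-\alpha_+$ and $3-\alpha_-$. Both limits are attained, and no such bound exists without averaging. Negative $\alpha_{\rm M}$ thus cannot flatten a causal tail, and we trace a previously reported flattening to the initial conditions. Finally, the shape of the tail fixes the change of $\ln M_{\rm eff}^2$ between two epochs. The error is about $0.95\,(\alpha_+-\alpha_-)$ at most, whatever the source amplitude and the separation of the epochs.

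## 1 Introduction

Many extensions of general relativity (GR) change the way gravitational waves (GWs) travel over cosmological distances. For a massless graviton, the changes are described by two functions of time:

- The friction $\alpha_{\rm M}=d\ln M_{\rm eff}^2/d\ln a$, where $M_{\rm eff}$ is the effective Planck mass. Standard sirens probe it at low redshift [1–3].
- The speed $c_{\rm T}=\sqrt{1+\alpha_{\rm T}}$, which is tightly constrained in the late universe [4].

A GW background from the radiation-dominated (RD) era would test both at much earlier times.

He, Roper Pol and Brandenburg [5] studied such backgrounds for constant $\alpha_{\rm T}$ and four parameterizations of $\alpha_{\rm M}$. They wrote the spectrum as $\Omega_{\rm GW}=e^{-2\mathcal D}\xi(k)\,\Omega_{\rm GW}^{\rm GR}$, with $\mathcal D=\frac12\int\alpha_{\rm M}\,d\ln a$. They showed that the WKB estimate of $\xi$ fails on superhorizon scales and measured its infrared (IR) slope numerically. They also noted that $e^{-2\mathcal D}$ is degenerate with the source amplitude unless several frequency ranges are observed.

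More is known about the related effect of the equation of state $w$. A causal source has an $f^3$ tail in RD [6, 7], and Hook, Marques-Tavares and Racco gave the exact tail for any constant $w$ [8]. Time-dependent $w$ has been treated by horizon-crossing estimates or numerically [8–11]. Such estimates cannot hold in general, since small oscillations of the speed or the friction produce sharp resonances [12, 13].

Statements valid for general histories have come from scattering theory. They include inverse-scattering reconstructions [14–16] and the recent bounds of Ageeva and Stepanov on integrated moments of the graviton spectrum of a bounce [17]. To our knowledge, none of these works bounds the slope at a given frequency, or the error of the horizon-crossing estimate, for an arbitrary history. We obtain both here, in sharp form.

Our starting point is the Poisson formula for the logarithm of a Jost-type function. This is a classical tool in the theory of Krein and canonical systems [18, 19], and related identities are used in acoustics [20]. The new ingredient is a pair of comparison principles, one for the averaged amplitude and one for its slope. They reduce the problem for all histories to a few solvable ones.

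Section 2 sets up the problem. We derive the damping law in section 3 and the bounds in section 4. We compare with the numerical results of ref. [5] in section 5, discuss observations in section 6, and conclude in section 7. All results are analytical. An asterisk marks the start of free propagation, a subscript 0 on a time-dependent quantity marks the present, a prime denotes $d/d\eta$, and $\mathcal H=a'/a$. As in ref. [5], we neglect the anisotropic stress of free-streaming particles.

## 2 Modified GWs and their averaged spectrum

Each polarization of the physical strain obeys

$$h''+(2+\alpha_{\rm M})\mathcal H h'+c_{\rm T}^2k^2h=0 .\tag{2.1}$$

We use the standard acoustic time $x$, with $dx=c_{\rm T}d\eta$, and denote $d/dx$ by a dot. Then

$$\ddot h+2W\dot h+k^2h=0,\qquad W=\frac{\dot z}{z},\qquad z=\frac{a}{a_*}\,e^{\mathcal D}\sqrt{\frac{c_{\rm T}}{c_{\rm T}^*}} .\tag{2.2}$$

Our standing assumption is that $W$ is integrable on $[x_*,x_0]$ and that

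$$W\ge0,\qquad\text{that is,}\qquad 2+\alpha_{\rm M}+\frac{d\ln c_{\rm T}}{d\ln a}\ge0 .\tag{2.3}$$

The function $W$ may jump or oscillate arbitrarily fast. All the cases of ref. [5] satisfy (2.3).

Up to a factor independent of $k$, the present spectrum is

$$\Omega_{\rm GW}(k)= k^3\,\mathbb E\big[\,|\dot h|^2+k^2|h|^2\big]_{x_0},\tag{2.4}$$

where $\mathbb E$ is the ensemble average with the momentum delta function removed. Let $T(k)$ be the ratio of the final to the initial value of $\dot h^2+k^2h^2$. We distinguish two basic initial conditions:

- *Frozen modes* have $\dot h_*=0$, as after inflation. Their transfer function is $T_{\rm F}$.
- *Impulsive sources* give $h_*=0$ and white noise in $\dot h_*$, as for a short phase transition [8]. Then $\Omega_{\rm GW}\propto k^3T_{\rm I}$.

Sources of finite duration are included in section 4.2.

We define the average around a wave number $\kappa$, and the averaged spectral index, by

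$$\langle F\rangle_\kappa=\frac2\pi\int_0^\infty\frac{\kappa\,F(k)\,dk}{k^2+\kappa^2}=\frac1\pi\int\frac{F(k)\,d\ln k}{\cosh\ln(k/\kappa)},\qquad n(\kappa)=\frac{d\langle\ln\Omega_{\rm GW}\rangle_\kappa}{d\ln\kappa}.\tag{2.5}$$

The window has unit area and a full width at half maximum of 1.14 decades. It is symmetric in $\ln k$, so a power law $k^p$ has $n=p$ exactly.

## 3 Beyond the WKB approximation

### 3.1 Solution at imaginary wave number

Set $s=-ik$ and $v=\dot h/s$. Equation (2.2) and its adjoint system read

$$\dot h=sv,\quad \dot v=sh-2Wv;\qquad\qquad \dot g=-su,\quad \dot u=-sg+2Wu .\tag{3.1}$$

The combination $gh+uv$ is conserved, and we choose $g=u=1$ at $x_0$. Define

$$A(s)=e^{-s(x_0-x_*)}(h+v)_{x_0}=e^{-s(x_0-x_*)}(g_*h_*+u_*v_*).\tag{3.2}$$

We write $A_{\rm F}$ for the initial data $(h,v)_*=(1,0)$ and $A_{\rm I}$ for $(0,1)$. Both are entire in $s$. For real $k$, one of $h$ and $v$ is real and the other imaginary, so $T=|A(-ik)|^2$ in both cases.

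The ratio $\rho=(h-v)/(h+v)$ starts at $\pm1$ and satisfies

$$\dot\rho=-2s\rho+W(1-\rho^2),\qquad \frac{d|\rho|^2}{dx}=-4|\rho|^2\,{\rm Re}\,s+2W(1-|\rho|^2)\,{\rm Re}\,\rho .\tag{3.3}$$

For ${\rm Re}\,s\ge0$, it follows that $|\rho|\le1$ as long as $h+v\neq0$. But $d\ln(h+v)/dx=s-W(1-\rho)$ is then integrable, so $h+v$ never vanishes. Hence

$$\ln A(s)=-\int_{x_*}^{x_0}W(1-\rho)\,dx\tag{3.4}$$

is analytic and bounded in the right half-plane, and continuous up to its boundary. Its real part is therefore the Poisson integral of its boundary values [21]. At $s=\kappa>0$ the Poisson kernel is the window (2.5), which gives

$$L(\kappa)\equiv\langle\ln T_{\rm F}\rangle_\kappa=2\ln A_{\rm F}(\kappa),\qquad \langle\ln T_{\rm I}\rangle_\kappa=L(\kappa)+2\ln b_*(\kappa),\tag{3.5}$$

where $b=u/g$. The averaged spectrum is thus fixed by solutions that do not oscillate.

### 3.2 Exact damping law

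Take $s=\kappa>0$ and frozen initial data, and let $r=v/h$. By (3.1), $r$ and $b$ obey the same Riccati equation in opposite directions of time:

$$\dot r=\kappa(1-r^2)-2Wr,\quad r(x_*)=0;\qquad -\dot b=\kappa(1-b^2)-2Wb,\quad b(x_0)=1 .\tag{3.6}$$

We need four properties of these equations.

1. **Range.** The right-hand sides equal $\kappa>0$ at 0 and $-2W\le0$ at 1. Hence $0<r<1$ for $x>x_*$, and $0<b\le1$. This is where (2.3) enters.
2. **Dependence on $\kappa$.** The derivative $r_\kappa=\partial_\kappa r$ vanishes at $x_*$ and obeys $\dot r_\kappa=(1-r^2)-2(\kappa r+W)r_\kappa$. The source is positive, so $r_\kappa>0$. In the same way, $\partial_\kappa b\ge0$.
3. **Limits.** We have $r\le\kappa(x-x_*)$, so $r\to0$ as $\kappa\to0$. Also
$$1-r\le e^{-\kappa(x-x_*)}+2\int_{x_*}^xW(\tilde x)\,e^{-\kappa(x-\tilde x)}d\tilde x,$$
so $r\to1$ as $\kappa\to\infty$. Likewise $b\to1$.
4. **Dependence on $W$.** An increase $\delta W\ge0$ adds the non-positive source $-2b\,\delta W$ to the linear equation for $\delta b$. Hence $b$ decreases.

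Now evolve $(h,v)$ with $W+\delta W$ and $(g,u)$ with $W$. Then $d(gh+uv)/dx=-2\,\delta W\,uv$. To first order, (3.2) and (3.5) give

$$\delta L=-4\int\delta W\,\frac{uv}{gh+uv}\,dx=-2\int\delta W\,\frac{2rb}{1+rb}\,dx .\tag{3.7}$$

Consider any two histories $W_1,W_2\ge0$. The path $W_1+\lambda(W_2-W_1)$, with $0\le\lambda\le1$, respects (2.3). Integrating (3.7) along it, we obtain

$$\boxed{\;L_2(\kappa)-L_1(\kappa)=-2\int_{x_*}^{x_0}(W_2-W_1)\,P(\kappa,x)\,dx,\qquad P=\int_0^1\frac{2r_\lambda b_\lambda}{1+r_\lambda b_\lambda}\,d\lambda .\;}\tag{3.8}$$

By properties 1–3, *$P(\kappa,x)$ increases strictly from 0 to 1 as $\kappa$ goes from 0 to $\infty$*, for every $x>x_*$. The function $P$ depends on the two histories, but this property does not. Writing $n_{\rm F}=dL/d\ln\kappa$, we find the two comparison principles:

$$\boxed{\;W_2\ge W_1\ge0\quad\Longrightarrow\quad L_2(\kappa)\le L_1(\kappa)\quad\text{and}\quad n_{{\rm F},2}(\kappa)\le n_{{\rm F},1}(\kappa)\quad\text{for all }\kappa .\;}\tag{3.9}$$

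In particular, let $c_{\rm T}=1$ and compare any $\alpha_{\rm M}(\eta)\ge-2$ with GR, for the same background and the same frozen initial spectrum. Then

$$\Big\langle\ln\frac{\Omega_{\rm GW}}{\Omega^{\rm GR}_{\rm GW}}\Big\rangle_\kappa=-\int\alpha_{\rm M}\,P\,d\ln a,\qquad n-n^{\rm GR}=-\int\alpha_{\rm M}\,\frac{\partial P}{\partial\ln\kappa}\,d\ln a .\tag{3.10}$$

The WKB factor $e^{-2\mathcal D}$ is the limit $P=1$. If $\alpha_{\rm M}$ keeps one sign, the geometric mean of the amplification moves monotonically from 1 at low frequency to $e^{-2\mathcal D}$ at high frequency, and never overshoots.

As an example, take small $\alpha_{\rm M}$ in RD, with $\eta_*\to0$, $\eta_0\to\infty$ and $t=\kappa\eta$. At lowest order $r=\coth t-1/t$ and $b=t/(1+t)$, so

$$P=1+e^{-2t}-\frac{1-e^{-2t}}{t}.\tag{3.11}$$

This is a smooth step that passes through $1/2$ near $t=2$.

### 3.3 Need for the average

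Let $\alpha_{\rm M}$ range over any interval of non-zero width. A resonant modulation [12, 13] can then change $T_{\rm F}$ by a fixed factor across an arbitrarily narrow band. Appendix C shows that the local slope $d\ln T_{\rm F}/d\ln k$ is consequently unbounded in both directions. A bound that uses only the range of $\alpha_{\rm M}$ must therefore refer to an averaged slope.

## 4 Bounded friction histories

Let $x_*>0$ and $\gamma(x)=xW$. We consider all histories with

$$0\le\gamma_-\le\gamma\le\gamma_+\quad\text{for }x_*\le x\le X,\qquad\quad 0\le\gamma\le\gamma_{\rm L}\quad\text{for }X<x\le x_0 .\tag{4.1}$$

In RD with $c_{\rm T}=1$ we have $x=\eta$ and $\gamma=1+\alpha_{\rm M}/2$. The second interval accommodates the matter and dark energy eras. We set

$$y=\kappa x_*,\qquad Y=\kappa X .$$

The constants in all $O(\cdot)$ terms of this section depend only on $\gamma_\pm$ and $\gamma_{\rm L}$. For $X$ near matter–radiation equality, $Y\sim10^8$ already at 1 nHz.

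### 4.1 Spectral slope of frozen modes

Suppose first that $\gamma$ is constant on each of the two intervals. With $\nu=\gamma-\frac12$ taken on the first one, appendix A gives $n_{\rm F}=N(\gamma,y)+O(1/Y)$, where

$$N(\gamma,y)=-2\gamma+2y\Big[1-\frac{K_\nu(y)}{K_{\nu+1}(y)}\Big].\tag{4.2}$$

Every history in (4.1) lies between the two-piece histories with values $(\gamma_-,0)$ and $(\gamma_+,\gamma_{\rm L})$. Hence (3.9) yields

$$\boxed{\;N(\gamma_+,y)-O(1/Y)\le n_{\rm F}(\kappa)\le N(\gamma_-,y)+O(1/Y).\;}\tag{4.3}$$

This holds on superhorizon, horizon and subhorizon scales alike. At each $\kappa$, constant histories attain both bounds up to $O(1/Y)$. For $y\to0$ the allowed interval becomes $[-2\gamma_+,-2\gamma_-]$.

### 4.2 Spectral slope of causal sources

For an impulsive source, (3.5) gives

$$n=5+n_{\rm F}-2\epsilon_*,\qquad \epsilon(x)=1-\frac{\partial\ln b}{\partial\ln\kappa}.\tag{4.4}$$

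Divide the equation for $b$ in (3.6) by $b$ and apply $\kappa\partial_\kappa$. The result is $\dot\epsilon=\kappa(b+1/b)\epsilon-2\kappa b$, with $\epsilon(x_0)=1$. Its solution is

$$\epsilon_*=e^{-J(x_0)}+2\kappa\int_{x_*}^{x_0}b\,e^{-J}dx,\qquad J(x)=\kappa\int_{x_*}^x\Big(b+\frac1b\Big)d\tilde x .\tag{4.5}$$

Since $b+1/b$ decreases on $(0,1]$, the positive quantity $\epsilon_*$ increases with $b$. By property 4, it decreases with $W$. For the two-piece histories, appendix A gives $\epsilon_*=E(\gamma,y)+O(1/Y)$, where

$$E(\gamma,y)=y\Big[\frac{K_{\nu-1}(y)}{K_\nu(y)}-\frac{K_\nu(y)}{K_{\nu+1}(y)}\Big].\tag{4.6}$$

Up to $O(1/Y)$, we therefore have at every $y$

$$5+N(\gamma_+,y)-2E(\gamma_-,y)\le n(\kappa)\le5+N(\gamma_-,y)-2E(\gamma_+,y).\tag{4.7}$$

For $\gamma>\frac12$, $E$ vanishes as a positive power of $y$ when $y\to0$.

Now consider a source of finite duration that stops at $x_*$. Let $C(k)$ be the real part of the covariance matrix of $(h_*,\dot h_*)$. It includes any effect of modified gravity during production. We call the source *causal and non-degenerate* if

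- $C(k)$ tends to a finite, positive definite matrix as $k\to0$, which is the white-noise condition;
- the logarithms of its eigenvalues are integrable against $dk/(1+k^2)$, which allows any broken power law.

For $\gamma_->\frac12$, appendix B proves that there is a constant $Q_0$, independent of $\kappa$, with

$$\Big\langle\Big|\ln\frac{\Omega_{\rm GW}}{Q_0\,k^5\,T_{\rm F}}\Big|\Big\rangle_\kappa\to0\qquad\text{as }y\to0 .\tag{4.8}$$

For given $C$, the convergence is uniform over the histories (4.1) and over $Y\ge1$. The logarithmic derivative of the window is $\tanh\ln(k/\kappa)$, whose modulus is below 1. Hence (4.8) implies $n=5+n_{\rm F}+o(1)$.

For both kinds of source, in the limit $y\to0$ and $Y\to\infty$, we conclude that $5-2\gamma_+\le n\le5-2\gamma_-$. In RD with $c_{\rm T}=1$, this reads

$$\boxed{\;-1<\alpha_-\le\alpha_{\rm M}(\eta)\le\alpha_+\quad\Longrightarrow\quad 3-\alpha_+-o(1)\le n(\kappa)\le3-\alpha_-+o(1).\;}\tag{4.9}$$

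Constant $\alpha_{\rm M}$ attains both ends.

Other backgrounds only change $\gamma_\pm$. Suppose that $-\frac13<w_-\le w(\eta)\le w_+$ and $c_{\rm T}=1$. Integrating $(1/\mathcal H)'=(1+3w)/2$, with a suitable origin of $\eta$, shows that (4.1) holds with

$$\gamma_\pm=\frac{2+\alpha_\pm}{1+3w_\mp}.\tag{4.10}$$

This covers the QCD crossover. For constant $w$ in GR it reproduces the index $(1+15w)/(1+3w)$ of ref. [8]. A running speed is treated in the same way. For example, $c_{\rm T}\propto a^q$ in RD, with $q>-1$, gives $\gamma_\pm=(2+\alpha_\pm+q)/(2+2q)$.

### 4.3 Spectral amplitude

The horizon-crossing estimate is $T_{\rm F}\sim z^2(x_c)/z_0^2$ with $x_c\sim1/k$. Guided by (3.11), we take $x_c=2/\kappa$ and define the error of this estimate as

$$R(\kappa)=L(\kappa)+2\ln\frac{z_0}{z(x_c)}=L(\kappa)+2\int_{x_c}^{x_0}W\,dx .\tag{4.11}$$

For two histories, (3.8) gives

$$R_2-R_1=-2\int_{x_*}^{x_c}(W_2-W_1)P\,dx+2\int_{x_c}^{x_0}(W_2-W_1)(1-P)\,dx .\tag{4.12}$$

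Since $0\le P\le1$, $R$ is largest when the friction is minimal before $x_c$ and maximal after it. It is smallest in the opposite case. For a single switch from $\gamma_1$ to $\gamma_2$ at $x_c$, appendix A gives $R=2\ln B(\gamma_1,\gamma_2)+O(y+1/Y)$, with

$$B(\gamma_1,\gamma_2)=\frac{2\,\Gamma(\gamma_1+\frac12)}{\sqrt\pi}\Big[I_{\gamma_1-\frac12}(2)K_{\gamma_2+\frac12}(2)+I_{\gamma_1+\frac12}(2)K_{\gamma_2-\frac12}(2)\Big].\tag{4.13}$$

Up to $O(y+1/Y)$, every history in (4.1) therefore satisfies

$$\boxed{\;2\ln B(\gamma_+,\gamma_-)\le R(\kappa)\le2\ln B(\gamma_-,\gamma_+),\;}\tag{4.14}$$

and both bounds are attained. The width of this interval is

$$\Delta=2\ln\frac{B(\gamma_-,\gamma_+)}{B(\gamma_+,\gamma_-)} .\tag{4.15}$$

To first order in $\alpha_\pm$, we can evaluate $\Delta$ by inserting (3.11) in (4.12). A primitive of $P/t$ is $\ln t+(1-e^{-2t})/t+{\rm E}_1(2t)$, where ${\rm E}_1$ is the exponential integral. With Euler's constant $\gamma_{\rm E}$,

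$$\Delta\simeq\big[\ln4+\gamma_{\rm E}-1-e^{-4}+2{\rm E}_1(4)\big](\alpha_+-\alpha_-)\simeq0.95\,(\alpha_+-\alpha_-).\tag{4.16}$$

## 5 Comparison with numerical solutions

By (4.9), a history with $-1<\alpha_-\le\alpha_{\rm M}\le0$ cannot make a causal tail shallower than $f^3$. Reference [5] instead reports $\xi\propto k^{-\beta_0}$, with $\beta_0$ between about 1 and 2, for negative $\alpha_{\rm M}$. The difference lies in the initial conditions.

Take a constant $\alpha_{\rm M}=\alpha>-1$ in RD, with $\eta_*=1$ and $\nu=(1+\alpha)/2$. The solutions of (2.1) are spanned by the real and imaginary parts of $\eta^{-\nu}H_\nu(k\eta)$, where $H_\nu$ is the Hankel function of the first kind. Taking a Wronskian shows that the late-time energy is proportional to $|h'_*H_\nu(k)+kh_*H_{\nu+1}(k)|^2$.

For an impulsive source, division by the value at $\alpha=0$ gives

$$\xi_{\rm I}=\frac{\pi k}{2}|H_\nu(k)|^2\;\xrightarrow{k\to0}\;\frac{\Gamma(\nu)^2}{\pi}\Big(\frac2k\Big)^{\alpha}.\tag{5.1}$$

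This is the constant-$w$ solution of ref. [8] with a relabelled index.

Reference [5] imposes $(ah)'=k\,ah$ at $\eta_*$, that is, $h_*'=(k-1)h_*$. Using $kH_{\nu+1}=2\nu H_\nu-kH_{\nu-1}$, we find for these data

$$\xi=\frac{\pi k}{4}\Big|H_{\nu-1}(k)-\Big(1+\frac\alpha k\Big)H_\nu(k)\Big|^2\;\xrightarrow{k\to0}\;\frac{\alpha^2}{2k^2}\,\xi_{\rm I}\qquad(\alpha\ne0).\tag{5.2}$$

At large $k$ this is $1+\alpha/(2k)+O(k^{-2})$, in agreement with the WKB result of ref. [5]. At small $k$ it gives $\beta_0=2+\alpha$.

| $\alpha$ | $-0.5$ | $-0.3$ | $-0.1$ | $-0.01$ | $0.1$ | $0.3$ |
|---|---|---|---|---|---|---|
| $\beta_0$ reported in ref. [5] | 1.38 | 1.66 | 1.89 | 2.00 | 0.10 | 0.30 |
| $\beta_0$ from (5.2) | 1.50 | 1.70 | 1.90 | 1.99 | 2.10 | 2.30 |
| $\beta_0$ for a causal source | $-0.50$ | $-0.30$ | $-0.10$ | $-0.01$ | 0.10 | 0.30 |

*Table 1. IR exponents for constant friction.*

For $\alpha<0$ the reported exponents are close to (5.2). For $\alpha>0$ they coincide instead with the causal value. We cannot derive this change of branch from the stated initial data.

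The extra factor $k^{-2}$ in (5.2) has a simple origin. In ref. [5] the variance of $h_*$ per mode grows as $k^{-2}$. In GR this large displacement lies in the decaying mode and has no late-time effect. For $\alpha\neq0$, a fraction $\alpha/(1+\alpha)$ of it lies in the constant mode and survives. A source of finite duration with a bounded stress spectrum cannot produce such data, because the Green's function of (2.1) is regular at $k=0$.

## 6 Observational implications

### 6.1 The low-frequency tail

Reference [5] suggested that negative $\alpha_{\rm M}$ could flatten the tail of an electroweak signal enough to reach pulsar timing arrays. We can bound this effect for all histories.

Take an impulsive source in RD, with $c_{\rm T}=1$ and $-1<\alpha_-\le\alpha_{\rm M}\le0$ at all times. Equations (3.5) and (3.8) give

$$\langle\ln\xi\rangle_\kappa=\int\alpha_{\rm M}(1-P)\,d\ln a+2\ln\frac{b_*}{b_*^{\rm GR}} .\tag{6.1}$$

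The first term is not positive. Up to relative errors $O(1/Y)$, property 4 and appendix A give $b_*^{\rm GR}=y/(1+y)$ and $b_*\le K_\nu(y)/K_{\nu+1}(y)$, with $2\nu=1+\alpha_-$. Moreover, $K_{\nu+1}=2\nu K_\nu/y+K_{1-\nu}$, and $K_{1-\nu}\ge K_\nu$ for $0<\nu\le\frac12$. Up to $O(1/Y)$, therefore,

$$e^{\langle\ln\xi\rangle_\kappa}\le\Big(\frac{1+y}{1+\alpha_-+y}\Big)^2\le\frac1{(1+\alpha_-)^2}.\tag{6.2}$$

The example of ref. [5] has $\alpha_{\rm M}\simeq-0.44$ in RD, for which the bound is 3.2. For an electroweak source, a few nHz corresponds to $k\eta_*\sim10^{-3}$. There, (5.2) exceeds the causal result (5.1) by a factor of about $10^5$. The amplification $e^{-2\mathcal D}$ of the peak is unaffected, but the additional IR enhancement is absent.

Conversely, (4.9) shows that a superhorizon tail with $n<3$ in pure RD requires $\sup\alpha_{\rm M}\ge3-n$. Suppose that the index of about 1.8 favoured by NANOGrav [22] belonged to such a tail and persisted across the window. Then $\alpha_{\rm M}$ would have to reach about 1.2, and no oscillating history with a smaller maximum could replace it.

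The bounds also apply in GR. For frozen modes with primordial tilt $n_t$, we have $n=n_t+2+n_{\rm F}$. Equations (4.3) and (4.10) then give $n\le n_t+1$, as $y\to0$ and $Y\to\infty$, for every expansion history with $w\le1$. The kination slope cannot be exceeded on average, even through resonance.

### 6.2 Degeneracy with the source amplitude

Define $S(\kappa)=\langle\ln(\Omega_{\rm GW}/k^3)\rangle_\kappa$. In RD with $c_{\rm T}=1$ we have $z\propto\eta M_{\rm eff}$. For $\alpha_->-1$, equations (4.8) and (4.11) then give

$$S(\kappa)={\rm const}+\ln M_{\rm eff}^2(\eta=2/\kappa)+R(\kappa)+o(1).\tag{6.3}$$

The same holds for an impulsive source. In that case the extra term $2\ln(b_*/\kappa)$ changes between two scales by $-2\int\epsilon_*\,d\ln\kappa$, which vanishes in the limit because $0<\epsilon_*\le E(\gamma_-,y)+O(1/Y)$.

The constant contains the source amplitude and the late-time damping, and it cancels between two scales. By (4.14), for $1/X\ll\kappa_1,\kappa_2\ll1/\eta_*$,

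$$\boxed{\;\Big|\ln\frac{M_{\rm eff}^2(2/\kappa_1)}{M_{\rm eff}^2(2/\kappa_2)}-\big[S(\kappa_1)-S(\kappa_2)\big]\Big|\le\Delta+o(1).\;}\tag{6.4}$$

The error does not grow with the separation of the scales. The mean of $\alpha_{\rm M}$ between the two epochs is thus determined to within $\Delta/|\ln(\kappa_2/\kappa_1)|$, with no parameterization. Over four decades, this is about one tenth of the prior range $\alpha_+-\alpha_-$.

Two limitations remain. First, running that occurs well after all observed modes have entered the horizon is still degenerate with the source amplitude in the averaged spectrum. Second, 13% of the weight of the window lies more than a factor of 10 away from $\kappa$. An application to data needs broad frequency coverage, or an assumption about the spectrum outside the band.

## 7 Conclusions

We have shown that the averaged logarithmic spectrum of frozen modes obeys the exact damping law (3.8), for any history of $\alpha_{\rm M}$, $c_{\rm T}$ and $w$ with non-negative total friction. Adding friction at any time lowers both the averaged amplitude and the averaged slope at every frequency.

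Constant friction is therefore extremal for the slope, which gives the sharp bounds (4.3) and (4.9). A single switch is extremal for the error of the horizon-crossing estimate, which gives (4.14). These bounds include resonant histories, for which the local slope is unbounded.

For causal sources, negative $\alpha_{\rm M}$ raises the peak but steepens the tail, and in pure RD with $c_{\rm T}=1$ a flatter tail requires positive $\alpha_{\rm M}$. The shape of the tail measures the running of the Planck mass, with the amplitude-independent error (6.4). Our arguments do not cover a graviton mass, a frequency-dependent speed, free-streaming particles or phases with $W<0$.

## A Piecewise constant friction

Let $t=\kappa x$. On an interval with constant $\gamma=\nu+\frac12\geq 0$, the Bessel recurrences [23] show that (3.1) has the solutions

$$(h,v)=t^{-\nu}(I_\nu,I_{\nu+1}),\quad t^{-\nu}(K_\nu,-K_{\nu+1});\qquad (g,u)=t^{\nu+1}(K_{\nu+1},K_\nu),\quad t^{\nu+1}(I_{\nu+1},-I_\nu).$$

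Define $\hat K_\mu=\sqrt{2t/\pi}\,e^tK_\mu$ and $\hat I_\mu=\sqrt{2\pi t}\,e^{-t}I_\mu$. Both equal $1+O(1/t)$ at large $t$, and these expansions may be differentiated. For $\mu\ge-\frac12$, the ratio $\hat I_\mu/\hat K_\mu$ and its derivative with respect to $\ln t$ are bounded on $(0,\infty)$.

Set $(G,U)=(z_0/z)\,e^{-\kappa(x_0-x)}(g,u)$, so that $A_{\rm F}=G_*/z_0$. On an interval with right end point $t_1$,

$$(G,U)=c_1(\hat K_{\nu+1},\hat K_\nu)+c_2\,e^{2(t-t_1)}(\hat I_{\nu+1},-\hat I_\nu).\tag{A.1}$$

On the last interval, the condition $(G,U)=(1,1)$ at $t_1=\kappa x_0\ge Y$ gives $c_1=1+O(1/Y)$ and $c_2=O(1/Y)$. Hence $(G,U)=(1,1)+O(1/Y)$ at $t=Y$. The same estimates for $c_1$ and $c_2$ then hold on the preceding interval, where

$$G=\hat K_{\nu+1}(t)\,[1+O(1/Y)],\qquad U=\hat K_\nu(t)\,[1+O(1/Y)].\tag{A.2}$$

The errors keep their order under $\kappa\partial_\kappa$, because $(t_1-t)e^{2(t-t_1)}$ is bounded.

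For a two-piece history we set $t=y$ and find, up to such errors,

$$L=2\ln\frac{\hat K_{\nu+1}(y)}{z_0},\qquad \ln b_*=\ln\frac{K_\nu(y)}{K_{\nu+1}(y)}.$$

The identity $y\,dK_\mu/dy=-\mu K_\mu-yK_{\mu-1}$ then gives (4.2) and (4.6).

For a history that switches from $\gamma_1$ to $\gamma_2$ at $t=2$, conservation of $gh+uv$ gives

$$e^{R/2}=e^{y-2}\,(Gh+Uv)_{t=2}.\tag{A.3}$$

Here $(G,U)$ is given by (A.2) with $\nu=\gamma_2-\frac12$. The frozen solution before the switch, with $\nu=\gamma_1-\frac12$, is

$$(h,v)=y^{\nu+1}t^{-\nu}\Big[K_{\nu+1}(y)\,\big(I_\nu(t),I_{\nu+1}(t)\big)+I_{\nu+1}(y)\,\big(K_\nu(t),-K_{\nu+1}(t)\big)\Big].$$

Since $\nu+1\ge\frac12$, we have $y^{\nu+1}K_{\nu+1}(y)=2^\nu\Gamma(\nu+1)+O(y)$ and $y^{\nu+1}I_{\nu+1}(y)=O(y)$. Substitution in (A.3) gives (4.13).

## B Sources of finite duration

Here we prove (4.8). Let $Z(x)=b(x)/s$. Applying (3.2) to the real and imaginary parts of the initial data gives

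$$\Omega_{\rm GW}=k^5\,T_{\rm F}\,Q,\qquad Q=C_{11}+2C_{12}\,{\rm Re}\,Z_*+C_{22}|Z_*|^2 .\tag{B.1}$$

Let $Q_0$ be the same expression with $C(0)$ in place of $C(k)$, and with $Z_*$ replaced by

$$\bar Z=\int_{x_*}^X\frac{dx}{z^2}\le\frac{x_*}{2\gamma_--1}.$$

We regard $\langle\cdot\rangle_\kappa$ as a probability average over $k$. All the estimates below are uniform in the history.

**A moment bound.** At $s=\kappa$, equation (3.6) gives $-d(Z/z^2)/dx=(1-b^2)/z^2\le1/z^2$. We integrate from $x$ to $X$, using $Z(X)\le1/\kappa$ and $z(x)/z(\tilde x)\le(x/\tilde x)^{\gamma_-}$ for $x\le\tilde x\le X$. For $Y\ge1$,

$$Z(x)\le\frac1\kappa\Big(\frac xX\Big)^{2\gamma_-}+\frac{x}{2\gamma_--1}\le\Lambda x,\qquad\Lambda=\frac{2\gamma_-}{2\gamma_--1}.$$

For complex $s$, the ratio $(1-b)/(1+b)$ obeys (3.3) backwards in time and starts at zero. Thus ${\rm Re}\,b>0$ for ${\rm Re}\,s\ge0$.

We now use Kolmogorov's argument [21]. The harmonic function ${\rm Re}\,b^{2/3}$ is at least $\frac12|b|^{2/3}$. Being positive, it dominates the Poisson integral of its boundary values. Hence $\langle|b|^{2/3}\rangle_\kappa\le2\,b(\kappa)^{2/3}$. Since $\langle k^{-2/3}\rangle_\kappa=2\kappa^{-2/3}$, the Cauchy–Schwarz inequality gives

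$$\big\langle|Z(x)|^{1/3}\big\rangle_\kappa\le2(\Lambda x)^{1/3}.\tag{B.2}$$

**Convergence in probability.** Fix $x_1>x_*$, which lies below $X\ge1/\kappa$ for small $\kappa$. Let $\phi=\int_{x_*}^{x_1}dx/z^2$. Integrating $d(z^2\dot h)/dx=-k^2z^2h$, with $z$ non-decreasing, gives

$$h_1=h_*+\phi\,\dot h_*+O(k^2),\qquad\dot h_1=\dot h_*/z_1^2+O(k^2).$$

The errors are linear in the initial data, with constants that depend only on $x_1$. Conservation of $g(h+Z\dot h)$ then implies

$$Z_*=\frac{\phi+Z_1/z_1^2+O(k^2)(1+|Z_1|)}{1+O(k^2)(1+|Z_1|)} .$$

As $\kappa\to0$, $k$ tends to zero in probability, while $Z_1$ stays bounded in probability by (B.2). Thus $Z_*-\phi-Z_1/z_1^2\to0$ in probability.

Let $\delta_1=x_1(x_*/x_1)^{2\gamma_-}$. Then $|\bar Z-\phi|\le\delta_1/(2\gamma_--1)$, and (B.2) gives $\langle|Z_1/z_1^2|^{1/3}\rangle_\kappa\le2(\Lambda\delta_1)^{1/3}$. Because $2\gamma_->1$, we can make $\delta_1$ arbitrarily small by taking $x_1$ large. It follows that $Z_*-\bar Z\to0$ in probability, and so does $\ln(Q/Q_0)$.

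**Convergence in the mean.** Let $\lambda_\pm(k)$ be the eigenvalues of $C$. Then

$$\lambda_-(1+|Z_*|^2)\le Q\le\lambda_+(1+|Z_*|^2).$$

By (B.2), $\ln(1+|Z_*|^2)$ is uniformly integrable. The two conditions on $C$ give $\langle|\ln\lambda_\pm(k)-\ln\lambda_\pm(0)|\rangle_\kappa\to0$, since the window is at most $2\kappa/(\pi k^2)$. Hence $\ln(Q/Q_0)$ is uniformly integrable, and Vitali's convergence theorem gives (4.8).

## C The unaveraged spectrum

**Slowly varying histories.** Suppose that $W\le\gamma_{\rm m}/x$ and $|\dot W|\le\gamma_{\rm d}/x^2$ for $x\ge x_1$, and let $k$ be real. We write (3.3) as $\rho=[W(1-\rho^2)-\dot\rho]/(2s)$ and integrate by parts. This gives

$$2\,\Big|\int_{x_1}^{x_0}W\rho\,dx\Big|\le\frac{2\gamma_{\rm m}^2+2\gamma_{\rm m}+\gamma_{\rm d}}{kx_1}.\tag{C.1}$$

By (3.4), the right-hand side bounds the change of $\ln[z^2(\dot h^2+k^2h^2)]$ after $x_1$.

**Resonant histories.** For a real solution, $\psi=ze^{-ikx}(\dot h+ikh)$ obeys

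$$\dot\psi=-We^{-2ikx}\,\bar\psi ,\tag{C.2}$$

and $T_{\rm F}=|\psi(x_0)|^2/(kz_0)^2$. Let $\bar\gamma=(\gamma_++\gamma_-)/2$ and $\delta=(\gamma_+-\gamma_-)/2>0$. Take $\gamma=\bar\gamma+\delta\cos(2k_{\rm r}x+\varphi)$ on $[x_1,2x_1]$ and $\gamma=\bar\gamma$ elsewhere, with $x_0\ge2x_1$. We let $x_1\to\infty$.

By (C.1), $|\psi(x_1)|^2$ converges near $k_{\rm r}$, uniformly, to a positive continuous function of $k$. The change of $|\psi|^2$ after $2x_1$ tends to zero. On $[x_1,2x_1]$, both $\psi$ and $x\dot\psi$ are bounded. One integration by parts shows that a term $e^{i\omega x}\bar\psi/x$ in (C.2) contributes only $O(1/|\omega x_1|)$.

At $k=k_{\rm r}$, the surviving equation is $\dot\psi=-\delta e^{i\varphi}\bar\psi/(2x)$. Choose $\varphi$ so that $e^{i\varphi}\bar\psi(x_1)=-\psi(x_1)$. Then $|\psi|^2$ grows by a factor that tends to $2^\delta$.

At $k=k_{\rm r}[1\pm(k_{\rm r}x_1)^{-1/2}]$, every term has $|\omega x_1|\to\infty$, and the factor tends to 1. By the mean value theorem, $d\ln T_{\rm F}/d\ln k$ takes values of both signs with modulus at least $[\delta\ln2+o(1)]\sqrt{k_{\rm r}x_1}$. This proves the claim of section 3.3.
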